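\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\boldsymbol{G}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tmix}{{\rm T}_{\rm Mix}}

\title{On sampling diluted Spin Glasses\\ without block partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em Edwards-Anderson model} on $\G(n,d/n)$ is an Ising model with Gaussian couplings
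on a sparse random graph. Efthymiou and Zampetakis proved that, for large $d$ and inverse
temperature $\beta\le(1-\varepsilon)\sqrt{2\pi}/d$, its {\em Glauber dynamics} typically
mixes in $O(n^{2+3/\log^2 d})$ steps.

We give a short, self-contained proof of this theorem, with the better bound
$O(n^{1+A/d}\log n)$, where $A$ depends only on $\varepsilon$.

The proof uses a single property of the instance, namely that Dobrushin's condition holds
{\em on average} over every connected set of large total coupling. This takes one union
bound. Conditioning on a maximal set where the condition fails then bounds all covariances,
and a known Gaussian interpolation turns this bound into rapid mixing. We need no block
partition, no block dynamics and no information about the cycles of the graph.
\end{abstract}

\maketitle

\section{Introduction}

{\em Spin-glasses} are Gibbs distributions whose interactions are random and take both
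signs. In the {\em Edwards-Anderson model} (EA model) \cite{EA75} every edge of a graph
carries an independent Gaussian coupling. We take the graph to be $\G(n,d/n)$, for a fixed
$d$, and ask how many steps the {\em Glauber dynamics} needs in order to sample from the
model.

Consider the sum of the interaction strengths at a vertex. If this sum is bounded away
from $1$, from below, at every vertex, then Dobrushin's condition \cite{Dob70} holds and
mixing is fast. In our setting this is true only in expectation. Both the largest degree
and the largest coupling grow with $n$, so polynomially many vertices violate the
condition, some of them by an unbounded amount.

Efthymiou and Zampetakis \cite{EZ24} showed that the condition in expectation is enough
when $d$ is large. Following the approach of Dyer, Flaxman, Frieze and Vigoda
\cite{DFFV06}, they partition the graph into tree-like blocks that shield the exceptional
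vertices. They then apply path coupling to the block dynamics, bound the relaxation time
inside each block, and compare with the single-site chain. Most of their effort goes into
showing that a suitable partition exists.

Subsequent work reaches lower temperatures. Liu, Mohanty, Rajaraman and Wu \cite{LMRW24}
obtain rapid mixing for $\pm1$ couplings up to $\beta$ of order $1/\sqrt d$. Efthymiou and
Zampetakis \cite{EZ26} do so for Gaussian couplings, with mixing time $n^{1+O(1/\sqrt d)}$
and probability $1-o(1)$. Both papers use {\em stochastic localisation} on the bulk of the
graph, and both still construct buffered, tree-like regions around the exceptional
vertices, which they analyse separately. Decompositions of this kind also underlie the
recent results on $\G(n,d/n)$ for the critical ferromagnet \cite{PS25} and for colourings
\cite{Sch26}.

Here we show that the theorem of \cite{EZ24} can be proved without decomposing the graph.
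We do not recover the wider range of $\beta$ in \cite{EZ26}, since our argument ignores
cancellations between the signs of the couplings.

\subsection{Results}

Let $\G=\G(n,d/n)$ have vertex set $V$, and let $\{\bJ_e\}$ be independent standard
Gaussians. The EA model at inverse temperature $\beta>0$ is the distribution
\begin{align}\label{eq:EA}
\mu(\sigma)&\propto\exp\Big(\beta\sum\nolimits_{\{u,v\}\in E(\G)}
\Ind\{\sigma_u=\sigma_v\}\cdot\bJ_{\{u,v\}}\Big)\enspace, & \sigma&\in\{\pm1\}^V\enspace.
\end{align}
One step of the Glauber dynamics picks a uniformly random vertex and resamples its spin
from $\mu$, conditional on all other spins. The {\em mixing time} $\Tmix$ is the least $t$
such that, from every initial state, the law of the chain after $t$ steps is within total
variation distance $1/\mathrm{e}$ of $\mu$. As in \cite{EZ24}, we set
$\beta_c(d)=\sqrt{2\pi}/d$.

\begin{theorem}\label{thm:Main}
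For any $\varepsilon\in(0,1)$ there exist $d_0,A,C>0$, depending only on $\varepsilon$, such
that for all $n\ge d\ge d_0$ and $0<\beta\le(1-\varepsilon)\beta_c(d)$ the following holds:

With probability at least $1-1/n$ over $\G(n,d/n)$ and the couplings, the Glauber dynamics
for the EA model at inverse temperature $\beta$ satisfies
\begin{align*}
\Tmix\ \le\ C\cdot n^{1+\frac Ad}\log n\ \le\ C\cdot n^{2+\frac{3}{\log^2d}}\enspace.
\end{align*}
\end{theorem}

We add two remarks. First, Theorem~\ref{thm:Main} contains the main theorem of \cite{EZ24},
which asserts the weaker of the two bounds with probability $1-n^{-1/4}$. Second, the
Gaussian law enters only through the expansion \eqref{eq:phi}. Hence the proof applies to
any i.i.d.\ couplings such that $|\bJ|$ has a finite exponential moment, with
$\beta_c(d)=2/(d\,\Exp|\bJ|)$ and constants that also depend on the law of $\bJ$.

\section{Approach}

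We outline the three steps of the proof and say where their ideas come from.

\subsection{Heavy sets}
Let $\Lambda(u)$ be the sum of the absolute interactions at the vertex $u$. This is the
linearised form of the {\em aggregate influence} of \cite{EZ24}, and its mean is at most
$1-\varepsilon$. We call a connected set {\em heavy} if the average of $\Lambda$ over it
exceeds $1-\varepsilon/4$. A union bound shows that every heavy set has total weight at
most $\rho=O(1+\frac{\log n}{d})$. Union bounds over connected sets are a standard tool on
$\G(n,d/n)$; see, e.g., \cite{BGGS22}.

\subsection{Covariances}
To bound the effect of the spin at $v$ on the rest of the system, we condition on a
{\em maximal} heavy set $S$ that contains $v$. The effect inside $S$ is trivially at most
$\rho$. A path that starts next to $S$ and avoids $S$ cannot be heavy, for otherwise we
could add it to $S$. So the effect decays geometrically outside $S$, and its total is
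$O(\rho)$.

This is the step that replaces the block construction. The neighbours of $S$ play the role
of the {\em block vertices} of \cite{EZ24}, but we only need to control the paths that
avoid $S$, and maximality does this for us. The recursion that propagates the effect along
paths is a form of Weitz's self-avoiding walk recursion \cite{Wei06}, and it is valid on
any graph.

\subsection{From covariances to mixing}
Covariance bounds that hold for all external fields imply entropy inequalities. This
principle is due to Chen and Eldan \cite{CE22}, building on \cite{Eld13,EKZ22}, and to
Bauerschmidt and Dagallier \cite{BD24}; see also \cite{BBD24,CCYZ24}.
Theorem~\ref{thm:Tensor} below is an instance of it and is not new. We prove it in full, by
Gaussian integration by parts. The one choice to make is how to render the interaction
matrix positive semidefinite. We add $\Lambda(u)$ to its $u$-th diagonal entry, rather than
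a common constant, so that the cost is precisely the quantity bounded in the previous step.
The total loss is a factor $\mathrm{e}^{O(\rho)}=O(n^{O(1/d)})$.

\section{Basic Notions}

\subsubsection*{Gibbs distributions \& heavy sets:}
Let $G=(V,E)$ be a graph on $n$ vertices. An {\em interaction matrix} on $G$ is a symmetric
matrix $K\in\R^{V\times V}$ with $K_{uv}=0$ unless $\{u,v\}\in E$. For $s\in[0,1]$ and
$h\in\R^V$, let
\begin{align*}
\mu_{s,h}(\sigma)&\propto\exp\Big(s\sum\nolimits_{\{u,v\}\in E}K_{uv}\sigma_u\sigma_v
+\langle h,\sigma\rangle\Big)\enspace, & \sigma&\in\{\pm1\}^V\enspace.
\end{align*}
Since $\Ind\{\sigma_u=\sigma_v\}=(1+\sigma_u\sigma_v)/2$, the EA model \eqref{eq:EA} is
$\mu_{1,0}$ for $K_{uv}=\frac\beta2\bJ_{\{u,v\}}$ on the edges of $\G$. For $u\in V$ and
$S\subseteq V$, we put
\begin{align*}
\Lambda(u)=\sum\nolimits_{z\in V}|K_{uz}|\enspace,\qquad\qquad
\Lambda(S)=\sum\nolimits_{u\in S}\Lambda(u)\enspace.
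\end{align*}
These weights always refer to the whole graph, even when we work in a subgraph.

\begin{definition}[Heavy Set, $(\delta,\rho)$-Light Matrix]
Let $\delta\in(0,1)$ and $\rho\ge1$. A set $S\subseteq V$ is {\em heavy} if it induces a
connected subgraph of $G$ and $\Lambda(S)>(1-\delta)|S|$. The matrix $K$ is
{\em $(\delta,\rho)$-light} if every heavy set $S$ has $\Lambda(S)\le\rho$.
\end{definition}

\subsubsection*{Entropy:}
Let $w$ be a positive measure on a finite set, not necessarily normalised, and write
$w(f)=\sum_\sigma w(\sigma)f(\sigma)$. For $f\ge0$, define
\begin{align*}
\Ent_w(f)=w(f\log f)-w(f)\log\frac{w(f)}{w(1)}\enspace.
\end{align*}
If $w$ lives on $\{\pm1\}^V$, we also define
\begin{align*}
\cE_w(f)=\sum\nolimits_{\{\sigma,\tau\}}\Ent_{w|_{\{\sigma,\tau\}}}(f)\enspace,
\end{align*}
where the sum is over the unordered pairs of configurations that differ at exactly one
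vertex. Both quantities are homogeneous of degree one in $w$. Both are {\em concave} in
$w$, because $(N,Z)\mapsto N\log(N/Z)$ is convex. If $\mu$ is a probability measure and
$P_vf$ is the conditional expectation of $f$ given all spins other than $\sigma_v$, then
grouping the pairs by vertex gives
\begin{align}\label{eq:Local}
\cE_\mu(f)=\sum\nolimits_{v\in V}\big(\Ent_\mu(f)-\Ent_\mu(P_vf)\big)\enspace.
\end{align}
For probability measures $\nu,\pi$, the relative entropy is
$\KL(\nu\|\pi)=\Ent_\pi(\nu/\pi)$. We use three textbook facts
\cite[Chapter~4]{BLM13}:
\begin{enumerate}
\item[(F1)] {\em Tensorisation:} $\Ent_w(f)\le\cE_w(f)$ whenever $w$ is a product measure.
\item[(F2)] {\em Duality:} $\KL(\nu\|\pi)\ge\nu(\ell)-\log\pi(\mathrm{e}^{\ell})$ for every
real function $\ell$.
\item[(F3)] {\em Pinsker's inequality:} $2\|\nu-\pi\|_{\rm TV}^2\le\KL(\nu\|\pi)$.
\end{enumerate}

\section{Fast Mixing of Glauber Dynamics - Proof of Theorem \ref{thm:Main}}

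The three steps are the following theorems. Only the first one concerns random instances.

\begin{theorem}\label{thm:Light}
For any $\varepsilon\in(0,1)$ there exist $d_0,a>0$ such that for all $n\ge d\ge d_0$ and
$0<\beta\le(1-\varepsilon)\beta_c(d)$ the following holds:

With probability at least $1-1/n$, the interaction matrix of the EA model on $\G(n,d/n)$ is
$(\delta,\rho)$-light, where $\delta=\varepsilon/4$ and $\rho=1+\frac{a\log n}{d}$.
\end{theorem}

\begin{theorem}\label{thm:Cov}
If $K$ is $(\delta,\rho)$-light, then for $R=\rho/\delta$ we have
\begin{align}\label{eq:Cov}
\sum\nolimits_{u\in V}\Lambda(u)\cdot\big|\Cov_{\mu_{s,h}}(\sigma_u,\sigma_v)\big|&\le R
&&\text{for all } v\in V,\ s\in[0,1],\ h\in\R^V\enspace.
\end{align}
\end{theorem}

\begin{theorem}\label{thm:Tensor}
If \eqref{eq:Cov} holds for some $R>0$, then $\mu=\mu_{1,0}$ satisfies
$\Ent_\mu(f)\le\mathrm{e}^{2R}\cdot\cE_\mu(f)$ for all $f\ge0$.
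\end{theorem}

We prove them in Sections \ref{sec:Light}, \ref{sec:Cov} and \ref{sec:Tensor},
respectively. The deduction of the mixing bound from them is standard; cf.\ \cite{CMT15}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Assume that the event of Theorem~\ref{thm:Light} occurs, and let $R=\rho/\delta$. Let $f_t$
be the density with respect to $\mu$ of the chain after $t$ steps from the state $\sigma$.
By reversibility, $f_{t+1}=\frac1n\sum_vP_vf_t$. Convexity of $\Ent_\mu(\cdot)$, the
identity \eqref{eq:Local} and Theorems \ref{thm:Cov} and \ref{thm:Tensor} give
\begin{align*}
\Ent_\mu(f_{t+1})\le\frac1n\sum\nolimits_v\Ent_\mu(P_vf_t)
=\Ent_\mu(f_t)-\frac1n\cE_\mu(f_t)
\le\Big(1-\frac{\mathrm{e}^{-2R}}{n}\Big)\Ent_\mu(f_t)\enspace.
\end{align*}
Lightness applied to single vertices gives $\Lambda(u)\le\rho$ for all $u$. Hence
\begin{align*}
\Ent_\mu(f_0)=\log(1/\mu(\sigma))\le n\log2+\Lambda(V)\le2n\rho\enspace.
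\end{align*}
So $\Ent_\mu(f_t)\le2\mathrm{e}^{-2}$ once $t\ge n\mathrm{e}^{2R}(2+\log(n\rho))$, and then
the total variation distance is at most $1/\mathrm{e}$ by (F3).

Take $d_0\ge\max\{a,3\}$, so that $\rho\le n$ and $2+\log(n\rho)\le4\log n$. Since
$\mathrm{e}^{2R}=\mathrm{e}^{2/\delta}n^{2a/(\delta d)}$, the first bound follows with
$A=2a/\delta$ and $C=5\mathrm{e}^{2/\delta}$. The second follows by increasing $d_0$ so
that $A/d\le3/\log^2d$ for all $d\ge d_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:Light}}\label{sec:Light}

We must show that every connected set $S$ has $\Lambda(S)\le\max\{(1-\delta)|S|,\rho\}$.
As $\Lambda$ increases with $\beta$, we may assume that $\beta=(1-\varepsilon)\beta_c(d)$.
For each pair of vertices $e$, let $\xi_e$ be the indicator that $e\in E(\G)$, and let
$X_e=\frac\beta2|\bJ_e|$. All these variables are independent, and
\begin{align*}
\Lambda(S)=\sum\nolimits_e|e\cap S|\cdot\xi_eX_e\enspace.
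\end{align*}
Let $\theta=cd$, for a small $c>0$. Since $\Exp|\bJ|=\sqrt{2/\pi}$ and
$\varepsilon=4\delta$, as $c\to0$ we have
\begin{align}\label{eq:phi}
\varphi:=\Exp\big[\mathrm{e}^{2\theta X_e}\big]
=\Exp\big[\mathrm{e}^{c(1-\varepsilon)\sqrt{2\pi}\,|\bJ|}\big]
=1+2c(1-4\delta)+O(c^2)\enspace.
\end{align}
The middle expression does not involve $d$ or $n$. So we can fix
$c=c(\varepsilon)\in(0,1/2]$ such that $\varphi\le1+2c(1-3\delta)\le2$. For
$j\in\{0,1,2\}$, convexity gives $\Exp[\mathrm{e}^{\theta jX_e}]\le1+\frac j2(\varphi-1)$,
and therefore
\begin{align*}
\Exp\big[\mathrm{e}^{\theta j\xi_eX_e}\big]\le1+\frac dn\cdot cj(1-3\delta)
\le\mathrm{e}^{\theta(1-3\delta)j/n}\enspace,\qquad\qquad
\Exp\big[\xi_e\,\mathrm{e}^{2\theta X_e}\big]\le\frac{2d}{n}\enspace.
\end{align*}

Fix a set $S$ of size $k$ and a tree $T$ with vertex set $S$. Use the second bound for the
$k-1$ edges of $T$, and the first, with $j=|e\cap S|$, for all other pairs. Since
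$\sum_e|e\cap S|\le kn$, we get
\begin{align*}
\Exp\big[\Ind\{T\subseteq\G\}\cdot\mathrm{e}^{\theta\Lambda(S)}\big]
\le(2d/n)^{k-1}\cdot\mathrm{e}^{\theta(1-3\delta)k}\enspace.
\end{align*}
A maximum is at least any weighted average, so
$\max\{(1-\delta)k,\rho\}\ge(1-\delta)^2k+\delta\rho\ge(1-2\delta)k+\delta\rho$. Markov's
inequality now yields
\begin{align*}
\Pr\big[T\subseteq\G\ \text{ and }\ \Lambda(S)>\max\{(1-\delta)k,\rho\}\big]
\le(2d/n)^{k-1}\cdot\mathrm{e}^{-\theta\delta(k+\rho)}\enspace.
\end{align*}
Every connected set has a spanning tree, and by Cayley's formula there are
$\binom nkk^{k-2}\le(\mathrm{e}n)^k$ pairs $(S,T)$ with $|S|=k$. Thus the matrix fails to
be $(\delta,\rho)$-light with probability at most
\begin{align*}
n\cdot\mathrm{e}^{-c\delta d\rho}\cdot\sum\nolimits_{k\ge1}
\big(2\mathrm{e}d\cdot\mathrm{e}^{-c\delta d}\big)^k\enspace.
\end{align*}
Choose $d_0\ge1$ so that $2\mathrm{e}d\cdot\mathrm{e}^{-c\delta d}\le1/2$ for all
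$d\ge d_0$, and let $a=2/(c\delta)$. Then the sum is at most $1$ and
$\mathrm{e}^{-c\delta d\rho}\le n^{-2}$. The theorem follows. \hfill$\Box$

\section{Proof of Theorem \ref{thm:Cov}}\label{sec:Cov}

Fix $s\in[0,1]$ and real numbers $c_u$ with $|c_u|\le\Lambda(u)$. For $W\subseteq V$ and
$h\in\R^W$, let $\mu^W_h$ be the distribution defined like $\mu_{s,h}$, but on the subgraph
induced by $W$. For $v\in W$, set
\begin{align*}
g_W(\sigma)=\sum\nolimits_{u\in W}c_u\sigma_u\enspace,\qquad\qquad
\chi(W,v)=\sup\nolimits_{h\in\R^W}\big|\Cov_{\mu^W_h}(\sigma_v,g_W)\big|\enspace.
\end{align*}
The $c_u$ can have any signs, so it suffices to show that $\chi(V,v)\le\rho/\delta$.

\begin{lemma}\label{lem:Recursion}
Let $v\in S\subseteq W$. Let $M$ be the maximum of $\chi(W\setminus S,z)$ over the vertices
$z\in W\setminus S$ that have a neighbour in $S$, with $M=0$ if there are none. Then
\begin{align*}
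\chi(W,v)\le\Lambda(S)\cdot(1+M)\enspace.
\end{align*}
\end{lemma}

\begin{proof}
Fix $h\in\R^W$. For $\tau\in[-1,1]^S$, define a field on $W\setminus S$ by
$h^\tau_z=h_z+s\sum_{y\in S}K_{yz}\tau_y$, and let
\begin{align*}
F(\tau)=\sum\nolimits_{y\in S}c_y\tau_y+\mu^{W\setminus S}_{h^\tau}(g_{W\setminus S})\enspace.
\end{align*}
For $\tau\in\{\pm1\}^S$, this is the expectation of $g_W$ under $\mu^W_h$ conditional on
$\sigma_S=\tau$. The derivative of an expectation with respect to the field at $z$ is the
covariance with $\sigma_z$. Hence, for $y\in S$,
\begin{align*}
\Big|\frac{\partial F}{\partial\tau_y}\Big|
=\Big|c_y+s\sum\nolimits_{z\in W\setminus S}K_{yz}\cdot
\Cov_{\mu^{W\setminus S}_{h^\tau}}(\sigma_z,g_{W\setminus S})\Big|
\le\Lambda(y)\cdot(1+M)\enspace.
\end{align*}
It follows that $|F(\tau)-F(0)|\le\Lambda(S)(1+M)$ on $[-1,1]^S$. Since $v\in S$, under
$\mu^W_h$ we have
\begin{align*}
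\Cov(\sigma_v,g_W)=\Exp\big[(\sigma_v-\Exp\sigma_v)\cdot(F(\sigma_S)-F(0))\big]\enspace.
\end{align*}
The lemma follows, because $\Exp|\sigma_v-\Exp\sigma_v|\le\Var(\sigma_v)^{1/2}\le1$.
\end{proof}

\begin{lemma}\label{lem:NoHeavy}
If $z\in W$ and no heavy subset of $W$ contains $z$, then $\chi(W,z)\le(1-\delta)/\delta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Recursion} with $S=\{z\}$. Then delete $z$, move to a neighbour that
attains the maximum, and repeat until the current vertex has no neighbour left. This
produces a path $z=z_1,\ldots,z_k$ of distinct vertices of $W$ such that
\begin{align*}
\chi(W,z)\le\sum\nolimits_{j=1}^k\Lambda(z_1)\cdots\Lambda(z_j)\enspace.
\end{align*}
Each set $\{z_1,\ldots,z_j\}$ is connected and is not heavy, so the average of $\Lambda$
over it is at most $1-\delta$. By the arithmetic-geometric mean inequality, the $j$-th term
is at most $(1-\delta)^j$. Summing over $j$ proves the lemma.
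\end{proof}

If no heavy set contains $v$, then Lemma~\ref{lem:NoHeavy} gives
$\chi(V,v)\le1/\delta\le\rho/\delta$. Otherwise, let $S$ be a heavy set that contains $v$
and is maximal under inclusion. Since $K$ is $(\delta,\rho)$-light, $\Lambda(S)\le\rho$.

Let $z\notin S$ have a neighbour in $S$. If a heavy set $S'\subseteq V\setminus S$
contained $z$, then $S\cup S'$ would be connected with
$\Lambda(S\cup S')>(1-\delta)(|S|+|S'|)$, contradicting the maximality of $S$. So
Lemma~\ref{lem:NoHeavy} gives $\chi(V\setminus S,z)\le(1-\delta)/\delta$. By
Lemma~\ref{lem:Recursion},
\begin{align*}
\chi(V,v)\le\rho\cdot\Big(1+\frac{1-\delta}{\delta}\Big)=\frac\rho\delta\enspace.
\end{align*}
This proves the theorem. \hfill$\Box$

\section{Proof of Theorem \ref{thm:Tensor}}\label{sec:Tensor}

We first record the consequence of \eqref{eq:Cov} that we need. In \cite{CE22}, an
inequality of this form is called {\em entropic stability}.

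\begin{lemma}\label{lem:Stability}
Assume \eqref{eq:Cov}. Let $\pi=\mu_{s,h}$, let $\nu$ be any distribution on $\{\pm1\}^V$,
and put $b_u=\nu(\sigma_u)-\pi(\sigma_u)$. Then
\begin{align*}
Q:=\sum\nolimits_u\Lambda(u)\,b_u^2\ \le\ 2R\cdot\KL(\nu\|\pi)\enspace.
\end{align*}
\end{lemma}

\begin{proof}
Let $x_u=\Lambda(u)b_u/R$ and $\ell(\sigma)=\langle x,\sigma\rangle$. The function
$\psi(t)=\log\pi(\mathrm{e}^{t\ell})$ has $\psi(0)=0$ and $\psi'(0)=\pi(\ell)$. Using
$|b_ub_v|\le(b_u^2+b_v^2)/2$ and \eqref{eq:Cov}, we get
\begin{align*}
\psi''(t)=\Var_{\mu_{s,h+tx}}(\ell)
\le\frac1{R^2}\sum\nolimits_v\Lambda(v)\,b_v^2\sum\nolimits_u\Lambda(u)
\big|\Cov_{\mu_{s,h+tx}}(\sigma_u,\sigma_v)\big|\le\frac QR\enspace.
\end{align*}
Hence $\psi(1)\le\pi(\ell)+Q/(2R)$. Since $\nu(\ell)-\pi(\ell)=Q/R$, fact (F2) gives
$\KL(\nu\|\pi)\ge Q/(2R)$.
\end{proof}

By continuity, we may assume that $f>0$. Let $D=K+\mathrm{diag}(\Lambda)$. For every
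$x\in\R^V$,
\begin{align}\label{eq:D}
0\ \le\ \langle x,Dx\rangle
=\sum\nolimits_{\{u,v\}\in E}|K_{uv}|\big(x_u+\mathrm{sign}(K_{uv})\,x_v\big)^2
\ \le\ 2\sum\nolimits_u\Lambda(u)\,x_u^2\enspace.
\end{align}
In particular, there is a centred Gaussian vector $\bY$ with covariance matrix $D$. Define
\begin{align*}
w_{s,h}(\sigma)=\exp\Big(\frac s2\langle\sigma,D\sigma\rangle+\langle h,\sigma\rangle\Big)
\enspace,\qquad\Psi(s,h)=\Ent_{w_{s,h}}(f)\enspace,\qquad
U(s)=\Exp\big[\Psi(s,\sqrt{1-s}\,\bY)\big]\enspace.
\end{align*}
The diagonal of $D$ contributes only a constant factor, so $w_{s,h}$ is a multiple of
$\mu_{s,h}$. By homogeneity, it suffices to prove the theorem for $w_{1,0}$ in place of
$\mu$.

We start with the endpoints of the interpolation. Clearly $U(1)=\Ent_{w_{1,0}}(f)$. The
measure $w_{0,\bY}$ is a product measure, and $\Exp[w_{0,\bY}(\sigma)]=w_{1,0}(\sigma)$ for
every $\sigma$. By (F1) and the concavity of $\cE_w(f)$ in $w$,
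\begin{align}\label{eq:Endpoint}
U(0)\le\Exp\big[\cE_{w_{0,\bY}}(f)\big]\le\cE_{w_{1,0}}(f)\enspace.
\end{align}

It remains to show that $U(1)\le\mathrm{e}^{2R}U(0)$. Write
$\partial_u=\partial/\partial h_u$, and let
\begin{align*}
\cL=\frac{\partial}{\partial s}-\frac12\sum\nolimits_{u,v}D_{uv}\,\partial_u\partial_v\enspace.
\end{align*}
The function $\Psi$ is smooth. It and its derivatives grow at most exponentially in $h$,
uniformly in $s\in[0,1]$. So $U$ is continuous on $[0,1]$, we may differentiate under the
expectation for $s<1$, and Gaussian integration by parts gives
\begin{align}\label{eq:Derivative}
U'(s)=\Exp\big[(\cL\Psi)(s,\sqrt{1-s}\,\bY)\big]\enspace.
\end{align}

Let $Z=w_{s,h}(1)$ and $N=w_{s,h}(f)$, so that $\Psi=w_{s,h}(f\log f)-N\log(N/Z)$. Let
$\pi=w_{s,h}/Z=\mu_{s,h}$ and $\nu=fw_{s,h}/N$. Then $\Psi=N\cdot\KL(\nu\|\pi)$, and
\begin{align*}
b_u:=\nu(\sigma_u)-\pi(\sigma_u)=\frac{\partial_uN}{N}-\frac{\partial_uZ}{Z}\enspace.
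\end{align*}
For each $\sigma$ we have $\cL w_{s,h}(\sigma)=0$, so $\cL$ annihilates $Z$, $N$ and
$w_{s,h}(f\log f)$. In the chain rule for $\cL\Psi$, the only surviving term therefore
comes from the Hessian of $(N,Z)\mapsto N\log(N/Z)$, which is the quadratic form
$(p,q)\mapsto N\cdot(p/N-q/Z)^2$. Using \eqref{eq:D} and Lemma~\ref{lem:Stability}, we
obtain
\begin{align*}
\cL\Psi=\frac N2\langle b,Db\rangle\le N\sum\nolimits_u\Lambda(u)\,b_u^2
\le2R\cdot N\cdot\KL(\nu\|\pi)=2R\cdot\Psi\enspace.
\end{align*}
By \eqref{eq:Derivative}, $U'(s)\le2R\cdot U(s)$ for $s<1$, and so
$U(1)\le\mathrm{e}^{2R}U(0)$. Together with \eqref{eq:Endpoint}, this proves the theorem.
\hfill$\Box$

\end{document}
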